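\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sc}{\mathrm{Scal}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hess}{Hess}

\title{\textbf{Scalar-flat metrics on $\R^3$ and the failure of the Liouville theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Yau's Liouville theorem does not extend to three-manifolds of nonnegative scalar curvature, even with trivial topology and bounded geometry. We construct a complete scalar-flat metric on $\R^3$, Euclidean up to a subpolynomial factor and with almost quadratic curvature decay, whose bounded harmonic functions form an infinite-dimensional space. A second example has infinitely many independent $L^2$ harmonic $1$-forms. Both come from a general theorem which realizes weighted Laplacians on $\R^3$ by scalar-flat metrics, and also by metrics of positive scalar curvature.
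\end{abstract}

\tableofcontents

\section{Introduction}

By a theorem of S.-T. Yau \cite{yau}, every positive harmonic function on a complete manifold with $\Ric\ge0$ is constant. Much of the surrounding theory is now known to survive in dimension three when only the scalar curvature is bounded below, provided the topology is controlled. O. Munteanu and J. Wang obtained a sharp monotonicity formula for the Green function and a version of Cheng's bound for the bottom of the spectrum \cite{mw1,mw3}. T. Colding and W. Minicozzi \cite{cm} proved a sharp averaged form of the Cheng--Yau gradient estimate for the Green function. Harmonic functions have also become an effective tool in the study of these manifolds, see \cite{stern,amo,yanzhu,youzhang}. This leaves a basic question about the harmonic functions themselves.

\begin{question}\label{q:main}
Let $g$ be a complete metric on $\R^3$ with $\Sc_g\ge0$. Must every positive, or at least every bounded, harmonic function be constant? If not, do the bounded harmonic functions form a finite-dimensional space?
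\end{question}

We answer both parts in the negative. We do not know of a place where Question \ref{q:main} is recorded as a conjecture, nor of an earlier answer to it.

\subsection{Main theorems}

We write $g_E$ for the Euclidean metric of $\R^3$ and $(\rho,\varphi,z)$ for cylindrical coordinates, and we set
\[
r=|x|,\qquad t=3+r .
\]
A function or metric is called \emph{invariant} if it is preserved by the rotations about the $z$-axis. All metrics are smooth.

\begin{theorem}\label{thm:A}
There is a complete metric $g$ on $\R^3$ with $\Sc_g\equiv0$ whose space of bounded harmonic functions is infinite-dimensional. It satisfies
\begin{equation}\label{eq:A}
C^{-1}(\log t)^{-8}\,g_E\le g\le e^{C\sqrt{\log t}}\,g_E,
\qquad
|\Rm_g|_g\le C\,\frac{(\log t)^{7/2}}{t^2}
\end{equation}
for some constant $C$, and it has a positive Green function that tends to zero at infinity. There is also a metric with $\Sc_g>0$ and all the remaining properties.
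\end{theorem}

\begin{theorem}\label{thm:B}
There is a complete metric $g$ on $\R^3$ with $\Sc_g\equiv0$ and $|\Rm_g|_g\to0$ at infinity, for which the bounded harmonic functions of finite Dirichlet energy form an infinite-dimensional space. In particular, the space of $L^2$ harmonic $1$-forms is infinite-dimensional. There is also a metric with $\Sc_g>0$ and all the remaining properties.
\end{theorem}

The bounds \eqref{eq:A} have the following intrinsic consequences.

\begin{corollary}\label{cor:geom}
Let $g$ be as in Theorem \ref{thm:A} and let $d=d_g(0,\cdot)$. Then, at infinity,
\[
|\Rm_g|_g\le d^{-2+o(1)},\qquad \inj_g\ge d^{1-o(1)},\qquad \vol_g B_g(0,R)=R^{3+o(1)} .
\]
In particular, $g$ has bounded curvature and positive injectivity radius.
\end{corollary}

\begin{proof}
By \eqref{eq:A} we have $t^{-o(1)}g_E\le g\le t^{o(1)}g_E$. This gives $d=t^{1+o(1)}$ and the first and last assertions. By \cite[Theorem 4.7]{cgt}, there is a universal $c>0$ such that $\inj_g(x)\ge c\,\ell^{-2}\vol_gB_g(x,\ell)$ whenever $|\Rm_g|_g\le c\,\ell^{-2}$ on $B_g(x,10\ell)$. For fixed $\gamma\in(0,1)$ and large $|x|$, this applies with $\ell=t^{1-\gamma}$, and $\vol_gB_g(x,\ell)\ge\ell^3t^{-o(1)}$. Since $\gamma$ is arbitrary, the second assertion follows.
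\end{proof}

Let us compare these statements with what was known. Complete noncompact surfaces of nonnegative curvature are parabolic. In dimension four, the product of the hyperbolic plane with a small round sphere is simply connected, has one end and uniformly positive scalar curvature, and carries many bounded harmonic functions. In dimension three the obvious counterexamples, such as the doubled Schwarzschild manifold, owe their harmonic functions to their topology. Question \ref{q:main} is the case in which neither explanation is available.

The closest positive results concern uniformly positive scalar curvature. Munteanu and Wang \cite{mw2} showed that a complete three-manifold with $\Sc\ge1$, finitely many ends, finite first Betti number and asymptotically nonnegative Ricci curvature is parabolic, so that its positive harmonic functions are constant. See \cite{mw4} for a version without the Ricci assumption. By Theorem \ref{thm:A}, the Liouville property is lost when $\Sc\ge1$ is weakened to $\Sc>0$. Our example satisfies the hypotheses of the Green function estimates in \cite[Theorem 1.1 and Corollary 1.2]{mw1} and \cite{cm}. Hence those hypotheses cannot yield a scale-invariant Harnack inequality, which would imply the Liouville property.

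The first bound in \eqref{eq:A} cannot be improved to $C^{-1}g_E\le g\le Cg_E$, because of Moser's Harnack inequality \cite{moser}. We do not claim that the logarithmic exponents are optimal.

\subsection{Realizing weighted Laplacians}

Both theorems follow from the fact that the equation $\Sc_g=0$ puts very little restriction on invariant harmonic functions. Consider the neighbourhood of the axis
\[
\Gamma=\{\rho<2+|z|\}.
\]

\begin{definition}\label{def:adm}
A \emph{gauge} is a nondecreasing function $\Lambda:[3,\infty)\to[1,\infty)$ such that $t^{-1/4}\Lambda(t)$ is nonincreasing and
\begin{equation}\label{eq:gauge}
\sum_{j\ge0}\Lambda_j^{-9}<\infty,\qquad\text{where }\Lambda_j=\Lambda(3+2^j).
\end{equation}
A smooth invariant function $\omega:\R^3\to(0,1]$ is an \emph{admissible weight} with gauge $\Lambda$ if $\omega\equiv1$ on $\Gamma$ and
\begin{equation}\label{eq:adm}
|\nabla^k\log\omega|\le C\big(\Lambda(t)/t\big)^k\qquad\text{for }k=1,2.
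\end{equation}
We associate with it the operator $L=\omega^{-1}\diver(\omega\nabla\,\cdot\,)$. Here all derivatives are Euclidean.
\end{definition}

\begin{theorem}\label{thm:C}
Let $\omega$ be an admissible weight with gauge $\Lambda$. There is a complete invariant metric $g$ on $\R^3$ with $\Sc_g\equiv0$, and another with $\Sc_g>0$, each having the following properties.
\begin{enumerate}[label=(\roman*),topsep=2pt,itemsep=0pt]
\item $C^{-1}\omega^2g_E\le g\le\omega^{-2}e^{C\Lambda(t)^2}g_E$ and $|\Rm_g|_g\le C\Lambda(t)^{14}t^{-2}$.
\item There is a linear isomorphism $\mathcal I$, with $\mathcal I1=1$, from the bounded invariant solutions of $Lv=0$ onto the bounded invariant $g$-harmonic functions.
\item If $\sum_j2^j\Lambda_j^{-10}<\infty$ and $\int\omega|\nabla v|^2dx<\infty$, then $\mathcal Iv$ has finite Dirichlet energy for $g$.
\item If $L$ has a positive invariant Lipschitz supersolution tending to zero at infinity, then $g$ has a positive Green function tending to zero at infinity.
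\end{enumerate}
\end{theorem}

The metric has the form
\begin{equation}\label{eq:ansatz}
g=h^4\Big(\omega^{-2}e^{2\tilde p}\,(d\rho^2+dz^2)+\omega^2\rho^2\,d\varphi^2\Big).
\end{equation}
The equation for invariant harmonic functions involves the length of the orbits, but not the conformal factor of the half-plane $\{\rho>0\}$. That factor is therefore free to absorb the scalar curvature. The construction has three steps.
\begin{enumerate}[label=(\arabic*),topsep=2pt,itemsep=0pt]
\item We solve a Poisson equation in the half-plane with zero boundary values. The solution $p$ makes the metric scalar-flat off the axis, but only Lipschitz across it.
\item We cut $p$ off in a thin tube around the axis, which gives $\tilde p$. This creates scalar curvature whose Green potential for $L$ is small.
\item We remove this curvature by a conformal factor $h$ close to $1$. The Neumann series that defines $h$ also defines $\mathcal I$.
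\end{enumerate}
For Theorems \ref{thm:A} and \ref{thm:B} we then take a weight that is small on infinitely many conical layers. These insulate the regions between them, which behave like separate ends.

Several ingredients are classical. The axisymmetric ansatz and its curvature formula are due to D. Brill \cite{brill}. Solving for the conformal factor of the orbit space goes back to the cylindrical waves of A. Einstein and N. Rosen \cite{er}, and warped circles are also behind the drawstrings of D. Kazaras and K. Xu \cite{kx}. Smoothing a singular metric and then correcting it conformally is the method of P. Miao \cite{miao}, used in codimension two by C. Li and C. Mantoulidis \cite{lm}. Transferring bounded solutions across a small potential is a standard device for Schr\"odinger operators, see for instance \cite{gh}.

Our examples do not decide the following.

\begin{question}
Does the Liouville theorem hold for complete metrics on $\R^3$ with $\Sc\ge0$ and $|\Rm|\le Cd^{-2}$? Can a metric as in Theorem \ref{thm:B} have positive injectivity radius?
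\end{question}

\section{Preliminaries}

The symbols $\nabla,\Delta,dx$, and the balls $B(x,R)$ and $B_R=B(0,R)$, refer to $g_E$. An invariant function is also regarded as a function on the half-plane $H=\{(\rho,z):\rho>0\}$, where we write $D$ for the derivative and $\Delta_2=\partial_\rho^2+\partial_z^2$. For such a function $u$, the Hessian $\nabla^2u$ consists of the block $D^2u$ and the diagonal entry $u_\rho/\rho$.

We abbreviate $\Lambda(t)$ to $\Lambda$. By Definition \ref{def:adm}, comparable values of $t$ give comparable values of $\Lambda$. The positive constants $c,C$ may depend on $\omega$ and $\Lambda$ and may change from line to line.

\subsection{Axisymmetric metrics}

Let $w$ and $f>0$ be functions on $H$, and let $g=e^{2w}(d\rho^2+dz^2)+f^2d\varphi^2$. The curvature tensor of this warped product is determined by the Gauss curvature $-e^{-2w}\Delta_2w$ of the base and by $-f^{-1}\Hess f$, the Hessian being that of the base. Hence
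\begin{align}
\Sc_g&=-2e^{-2w}\big(\Delta_2w+f^{-1}\Delta_2f\big),\label{eq:scalwarp}\\
|\Rm_g|_g&\le Ce^{-2w}\big(|D^2w|+f^{-1}|D^2f|+f^{-1}|Df||Dw|\big).\label{eq:rmwarp}
\end{align}
For an invariant function $u$ we also have
\begin{equation}\label{eq:hesswarp}
|\Hess_gu|_g\le Ce^{-2w}\big(|D^2u|+|Dw||Du|+f^{-1}|\langle Df,Du\rangle|\big).
\end{equation}

\begin{lemma}[cf.\ \cite{brill}]\label{lem:brill}
Let $g=W^4\big(e^{2q}(d\rho^2+dz^2)+\rho^2d\varphi^2\big)$, and let $u$ be invariant. Away from the axis,
\begin{gather}
\Sc_g=-2W^{-4}e^{-2q}\Big(\Delta_2q+4\,\frac{\Delta W}{W}\Big),\label{eq:brill}\\
\Delta_gu=W^{-6}e^{-2q}\diver(W^2\nabla u),\qquad |du|_g^2\,d\!\vol_g=W^2|\nabla u|^2dx.\label{eq:lap}
\end{gather}
\end{lemma}

\begin{proof}
Here $w=q+2\log W$ and $f=\rho W^2$. Using $f^{-1}\Delta_2f=\Delta_2\log f+|D\log f|^2$, we find
\[
\Delta_2w+\frac{\Delta_2f}{f}=\Delta_2q+4\Big(\Delta_2\log W+\frac{\partial_\rho\log W}{\rho}+|D\log W|^2\Big)=\Delta_2q+4\,\frac{\Delta W}{W}.
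\]
So \eqref{eq:brill} follows from \eqref{eq:scalwarp}. The identities \eqref{eq:lap} follow from $d\!\vol_g=W^6e^{2q}dx$ and $\nabla^gu=W^{-4}e^{-2q}\nabla u$.
\end{proof}

\subsection{Green operators}

For $f\in L^\infty_{\rm loc}(\R^3)$, let $G_Rf\in H^1_0(B_R)$ solve $-L(G_Rf)=f$ in $B_R$, and extend it by zero. If $f\ge0$, then $G_Rf$ increases with $R$ to a limit $Gf\le\infty$. If $G|f|$ is bounded, we set $Gf=Gf_+-Gf_-$. By elliptic regularity this function is $C^1$ and solves $-L(Gf)=f$ weakly. It is invariant if $f$ is. We use four standard facts.
\begin{enumerate}[label=(G\arabic*),topsep=2pt,itemsep=0pt]
\item If $\psi\ge0$ is locally Lipschitz and $-L\psi\ge f\ge0$ weakly, then $Gf\le\psi$.
\item If $Gf$ is bounded for one nonzero $f\ge0$, then $G1_K$ is bounded for every compact $K$.
\item If $K$ is compact, $G1_K$ is bounded and $\psi>0$ is a locally Lipschitz supersolution, then $G1_K\le C_K\psi$.
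\item If $G|f|$ is bounded, then $\int\omega|\nabla Gf|^2dx\le\|G|f|\|_\infty\int\omega|f|\,dx$.
\end{enumerate}
Facts (G1) and (G3) are the maximum principle on $B_R$ and on $B_R\setminus K$, respectively. In (G2) the hypothesis implies that $L$ is nonparabolic, so $G1_K$ is finite and continuous (see \cite{grigoryan}), and it is bounded by its maximum on $K$. For (G4), test the equation of $G_Rf$ with $G_Rf$ and let $R\to\infty$.

Each half $\Gamma\cap\{\pm z>0\}=\{\pm z>\max(\rho-2,0)\}$ of $\Gamma$ is bi-Lipschitz to a half-space. Since $\omega=1$ on $\Gamma$, the Sobolev inequality of the half-space gives
\begin{equation}\label{eq:sob}
\|u\|_{L^6(\Gamma)}^2\le C\int_{\R^3}\omega|\nabla u|^2dx
\end{equation}
for all compactly supported $u\in H^1(\R^3)$.

\section{Construction of the metrics}\label{sec:construction}

In this section we prove Theorem \ref{thm:C}. Fix an admissible weight $\omega$ and set
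\begin{equation}\label{eq:F}
a=\log\omega\le0,\qquad F=|Da|^2+\frac{2a_\rho}{\rho},
\qquad\text{so that}\qquad
4\,\frac{\Delta\sqrt\omega}{\sqrt\omega}=2\Delta_2a+F .
\end{equation}
The functions $a$ and $F$ vanish on $\Gamma$, and $\rho\ge t/3$ outside $\Gamma$. From \eqref{eq:adm} and the inequality $a_\rho^2+2a_\rho/\rho\ge-\rho^{-2}$ we obtain
\begin{equation}\label{eq:Fbounds}
-Ct^{-2}\le F\le C\Lambda^2t^{-2},\qquad |DF|\le C\Lambda^3t^{-3}.
\end{equation}
The lower bound does not involve $\Lambda$. This is what will make the metric complete.

\subsection{The Poisson equation on the orbit space}

\begin{lemma}\label{lem:p}
Extend $F$ to $\R^2$ as an odd function of $\rho$. There is $p\in C^\infty(\R^2)$, odd in $\rho$, such that $-\Delta_2p=F$ and
\begin{equation}\label{eq:p}
-C\le p\le C\Lambda^2,\qquad|Dp|\le C\Lambda^2t^{-1},\qquad|D^2p|\le C\Lambda^3t^{-2}\qquad\text{on }H.
\end{equation}
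\end{lemma}

\begin{proof}
For $x\in H$ define $p(x)=\int_Hk(x,y)F(y)\,dy$, where
\[
k(x,y)=\frac1{4\pi}\log\Big(1+\frac{4\rho(x)\rho(y)}{|x-y|^2}\Big)\ge0
\]
is the Dirichlet Green function of $H$. We claim that
\begin{equation}\label{eq:kint}
\int_{H\setminus\Gamma}k(x,y)\,\frac{\Lambda(t(y))^2}{t(y)^2}\,dy\le C\Lambda(t(x))^2 .
\end{equation}
On $\{|y|\le|x|/2\}$ we use $k\le C|y|/|x|$ and $\Lambda(t(y))\le\Lambda(t(x))$. On $\{|x|/2\le|y|\le2|x|\}$ the integral of $k$ is at most $C|x|^2$ and $t(y)$ is comparable to $t(x)$. Both regions thus contribute at most $C\Lambda(t(x))^2$. In the remaining region we have $|y|\ge\max(2|x|,2)\ge t(x)/2$, as well as $k\le C|x|/|y|$ and $\Lambda(t(y))^2\le\Lambda(t(x))^2(t(y)/t(x))^{1/2}$. Its contribution is at most
\[
C\Lambda(t(x))^2\,t(x)^{1/2}\int_{t(x)/2}^\infty s^{-3/2}ds\le C\Lambda(t(x))^2 .
\]
This proves \eqref{eq:kint}, and so $|p|\le C\Lambda^2$. The argument did not use \eqref{eq:gauge}, so it also applies with $\Lambda\equiv1$. The lower bound in \eqref{eq:Fbounds} then gives $p\ge-C$.

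The function $p$ solves $-\Delta_2p=F$ in $H$ and vanishes continuously on $\partial H$. It is harmonic near $\partial H$, so its odd extension is smooth. On a disc of radius $t(x)/2$ about $x$, the interior estimates
\[
|Dp(x)|\le C\big(t^{-1}\sup|p|+t\sup|F|\big),\quad
|D^2p(x)|\le C\big(t^{-2}\sup|p|+\sup|F|+t\sup|DF|\big)
\]
and \eqref{eq:Fbounds} give the other two bounds.
\end{proof}

\subsection{Smoothing along the axis}

In general $p_\rho\neq0$ on the axis, so $p|_H$ is not smooth as a function on $\R^3$. Choose a smooth partition of unity $\{\theta_j(z)\}_{j\ge0}$ of $\R$ with
\[
\supp\theta_0\subset\{|z|\le2\},\qquad\supp\theta_j\subset\{2^{j-1}\le|z|\le2^{j+1}\}\ \ (j\ge1),\qquad|\theta_j^{(k)}|\le C_k2^{-kj}.
\]
Choose also a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. For $\eps\in(0,2^{-6}]$, to be fixed below, set
\begin{gather*}
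\delta_j=\eps\,2^j\Lambda_j^{-12},\qquad T_j=\{x\in\R^3:\rho\le\delta_j,\ z\in\supp\theta_j\},\\
\eta=\sum_j\theta_j(z)\chi(\rho/\delta_j),\qquad\tilde p=(1-\eta)p,\qquad P=-\tfrac14\Delta_2(\eta p).
\end{gather*}
Near the axis $\eta=1$ and $\Delta_2p=0$. Hence $\tilde p$ and $P$ vanish there, and they are smooth invariant functions on $\R^3$. Moreover,
\begin{equation}\label{eq:ptilde}
\Delta_2\tilde p+F=4P,\qquad\supp P\subset\bigcup_jT_j\subset\{\rho\le t/20\}.
\end{equation}

For $x\in T_j$ we have $B(x,2^{j-3})\subset\Gamma$. The odd function $p$ is therefore harmonic on the corresponding disc in $\R^2$, where $|p|\le C\Lambda_j^2$. It follows that on $T_j$ we have $|D^kp|\le C_k\Lambda_j^22^{-kj}$, and also $|p|\le C\Lambda_j^22^{-j}\delta_j$ because $p=0$ on the axis. By the Leibniz rule,
\begin{equation}\label{eq:cut}
|D^k(\eta p)|\le C\sum_j\Lambda_j^2\,2^{-j}\delta_j^{1-k}\,1_{T_j}\qquad\text{for }0\le k\le3,
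\end{equation}
with $C$ independent of $\eps$.

We next bound the Green potential of $T_j$. The Sobolev inequality controls its average, and a local estimate turns this into a pointwise bound; compare the two-step estimate for the $p$-Green kernel in \cite[Section 3.2]{bmrsx}. No information about $\omega$ outside $\Gamma$ is needed.

\begin{lemma}\label{lem:tube}
We have $G1_{T_j}\le C\delta_j^2\log(2^j/\delta_j)$ on $\R^3$, with $C$ independent of $j$ and $\eps$.
\end{lemma}

\begin{proof}
Let $R\ge2^{j+2}$, $u=G_R1_{T_j}$ and $M=\max u$. By the maximum principle, $M=u(x)$ for some $x\in T_j$. Let $N\ge0$ be the Newtonian potential of $1_{T_j}$. Integrating first in $z$ and then over the cross-section gives
\[
N(x)\le C\int_0^{2\delta_j}\log(2^j/s)\,s\,ds\le C\delta_j^2\log(2^j/\delta_j).
\]
Testing the equation with $u$ and using \eqref{eq:sob}, we get
\[
\|u\|_{L^6(\Gamma)}^2\le C\int\omega|\nabla u|^2dx=C\int_{T_j}u\,dx\le C\,2^j\delta_j^2M .
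\]
On $B=B(x,2^{j-3})\subset\Gamma\cap B_R$ we have $L=\Delta$, so $u-N$ is harmonic there. The mean value property and H\"older's inequality yield
\[
M\le N(x)+\frac1{|B|}\int_Bu\,dx\le N(x)+C2^{-j/2}\|u\|_{L^6(\Gamma)}\le N(x)+C\delta_j\sqrt M .
\]
Thus $M\le2N(x)+C\delta_j^2$. Now let $R\to\infty$.
\end{proof}

Combining \eqref{eq:cut} for $k=2$ with Lemma \ref{lem:tube}, we obtain
\begin{equation}\label{eq:GP}
G|P|\le C\sum_j\frac{\Lambda_j^2}{2^j\delta_j}\,G1_{T_j}
\le C\sum_j\eps\Lambda_j^{-10}\log\frac{\Lambda_j^{12}}{\eps}
\le C\sqrt\eps\sum_j\Lambda_j^{-9}.
\end{equation}
By \eqref{eq:gauge}, the first series converges uniformly, and we can fix $\eps$ so that $G|P|\le1/6$. From now on, constants may depend on this choice.

Write $\delta=t\Lambda^{-12}$, which is comparable to $\delta_j$ on $T_j$. By \eqref{eq:p} and \eqref{eq:cut},
\begin{equation}\label{eq:collected}
-C\le\tilde p\le C\Lambda^2,\qquad
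|D\tilde p|\le\frac{C\Lambda^2}{t},\qquad
|D^2\tilde p|+\frac{|D\tilde p|}{\rho}+|P|+\delta|DP|\le\frac{C\Lambda^2}{t\delta}=\frac{C\Lambda^{14}}{t^2}.
\end{equation}
For the term $|D\tilde p|/\rho$ we used that $\tilde p=0$ on $\{\rho\le c\delta\}$.

\subsection{The conformal correction}

To obtain a scalar-flat metric, set $\sigma\equiv0$. To obtain positive scalar curvature, let $\sigma=\sum_kc_k\sigma_k$, where $\{\sigma_k\}$ is a locally finite partition of unity of $\R^3$ by smooth, compactly supported invariant functions. Each $G\sigma_k$ is bounded, by Lemma \ref{lem:tube} and (G2). We can therefore take the numbers $c_k>0$ so small that
\begin{equation}\label{eq:sigma}
\sum_kc_k\|G\sigma_k\|_\infty\le\tfrac16,\qquad\sigma+|\nabla\sigma|\le t^{-4}.
\end{equation}
In either case put $Q=P+\sigma$, so that $G|Q|\le1/3$.

\begin{lemma}\label{lem:S}
There is a linear isomorphism $S$ from the bounded invariant solutions of $Lv=0$ onto the bounded invariant solutions of $(L+Q)u=0$, such that $Sv=v+G(Q\,Sv)$. The function $h=S1$ satisfies $1/2\le h\le3/2$.
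\end{lemma}

\begin{proof}
The operator $Tu=G(Qu)$ has norm at most $1/3$ on the space of bounded continuous invariant functions. Hence $I-T$ has the inverse $S=\sum_{k\ge0}T^k$, and $\|S-I\|\le1/2$. Since $L(I-T)u=(L+Q)u$ in the sense of distributions, $S$ restricts to an isomorphism between the two spaces of solutions. All these solutions are smooth by elliptic regularity.
\end{proof}

\begin{lemma}\label{lem:h}
We have $|\nabla h|\le C\Lambda^2t^{-1}$ and $|\nabla^2h|\le C\Lambda^{14}t^{-2}$.
\end{lemma}

\begin{proof}
Fix $x$, and let $t,\Lambda,\delta$ denote the values at $x$.

Suppose first that $\rho(x)>t/10$. By \eqref{eq:ptilde}, $P$ vanishes on $B(x,t/(40\Lambda))$, so on this ball
\[
\Delta h+\langle\nabla a,\nabla h\rangle+\sigma h=0 .
\]
After rescaling to the unit ball, the coefficients are bounded in $C^1$ by \eqref{eq:adm} and \eqref{eq:sigma}. The Schauder estimates give $|\nabla^kh(x)|\le C(\Lambda/t)^k$ for $k=1,2$.

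Suppose now that $\rho(x)\le t/10$. Then $B=B(x,t/10)\subset\Gamma$, and $-\Delta h=Qh$ on $B$. Let $N$ be the Newtonian potential of $Qh1_B$. Within $B$, the function $P$ is supported in $Z=B\cap\{\rho\le C\delta\}$, and for every $y\in B$
\[
\int_Z\frac{dy'}{|y-y'|}\le C\delta^2\Big(1+\log\frac t\delta\Big),\qquad\int_Z\frac{dy'}{|y-y'|^2}\le C\delta .
\]
By \eqref{eq:collected} and \eqref{eq:sigma}, it follows that $|N|\le C$ and $|\nabla N|\le C\Lambda^2/t$ on $B$. The function $h-N$ is harmonic and bounded by $C$ on $B$. Hence $|\nabla h|\le C\Lambda^2/t$ on $B(x,t/20)$.

Since $\Lambda^2\delta\le t$, we also get $|\nabla(Qh)|\le C\Lambda^2/(t\delta^2)$ there. Applying the interior gradient estimate to $-\Delta\partial_ih=\partial_i(Qh)$ on $B(x,\delta/20)$, we conclude that
\[
|\nabla^2h(x)|\le C\big(\delta^{-1}\sup|\nabla h|+\delta\sup|\nabla(Qh)|\big)\le\frac{C\Lambda^2}{t\delta}.\qedhere
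\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}

Define $g$ by \eqref{eq:ansatz}. Near the axis $\omega=1$ and $\tilde p=0$, so $g=h^4g_E$ there. Thus $g$ is a smooth invariant metric on $\R^3$.

\medskip\noindent\emph{Scalar curvature.}
The metric has the form of Lemma \ref{lem:brill} with $W=\sqrt\omega\,h$ and $q=\tilde p-2a$. We have $\Delta W/W=\Delta\sqrt\omega/\sqrt\omega+Lh/h$. By \eqref{eq:F}, \eqref{eq:ptilde} and $Lh=-Qh$,
\[
\Delta_2q+4\,\frac{\Delta W}{W}=\Delta_2\tilde p+F+4\,\frac{Lh}{h}=4P-4Q=-4\sigma .
\]
Therefore $\Sc_g=8W^{-4}e^{-2q}\sigma$. This vanishes identically or is everywhere positive, according to the choice of $\sigma$.

\medskip\noindent\emph{Completeness and (i).}
Write $g=h^4\hat g$, where
\[
\hat g=e^{2w}(d\rho^2+dz^2)+f^2d\varphi^2,\qquad w=\tilde p-a,\qquad f=\rho e^a .
\]
Since $a\le0$ and $\tilde p\ge-C$, we have $e^{2w}\ge c$. The proper function $r$ is thus Lipschitz for $g$, and $g$ is complete. The two-sided bound on $g$ follows from \eqref{eq:collected}, from $\omega\le1$ and from $1/2\le h\le3/2$.

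For the curvature, note that
\[
\frac{Df}{f}=Da+\frac{D\rho}{\rho},\qquad
\frac{D^2f}{f}=D^2a+Da\otimes Da+\frac{D\rho\otimes Da+Da\otimes D\rho}{\rho},
\]
and that $|Da|/\rho\le C\Lambda t^{-2}$. Inserting \eqref{eq:adm} and \eqref{eq:collected} into \eqref{eq:rmwarp} gives $|\Rm_{\hat g}|_{\hat g}\le C\Lambda^{14}t^{-2}$. Since $|h_\rho|/\rho\le|\nabla^2h|$, Lemma \ref{lem:h} and \eqref{eq:hesswarp} give the same bound for $|\Hess_{\hat g}h|_{\hat g}+|dh|_{\hat g}^2$. As $h$ is bounded above and below, the formula for a conformal change yields
\[
|\Rm_g|_g\le C\big(|\Rm_{\hat g}|_{\hat g}+|\Hess_{\hat g}h|_{\hat g}+|dh|^2_{\hat g}\big)\le C\Lambda^{14}t^{-2}.
\]

\medskip\noindent\emph{Proof of (ii).}
For every smooth invariant $u$,
\begin{equation}\label{eq:doob}
\diver\big(W^2\nabla(u/h)\big)=\omega\,(hLu-uLh)=\omega h\,(L+Q)u .
\end{equation}
The identities \eqref{eq:lap} hold across the axis, where $q=0$. Hence $u/h$ is $g$-harmonic exactly when $(L+Q)u=0$. By Lemma \ref{lem:S}, the map $\mathcal Iv=Sv/h$ is the required isomorphism.

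\medskip\noindent\emph{Proof of (iii).}
By \eqref{eq:cut} and $|T_j|\le C2^j\delta_j^2$,
\[
\int|P|\,dx\le C\sum_j\Lambda_j^2\delta_j\le C\sum_j2^j\Lambda_j^{-10}<\infty .
\]
Together with \eqref{eq:sigma}, this shows that $Q$ is integrable. By (G4), both $Sv-v=G(Q\,Sv)$ and $h-1=G(Qh)$ have finite energy for the weight $\omega$. Since $Sv$ is bounded, \eqref{eq:lap} gives
\[
\int|d\,\mathcal Iv|_g^2\,d\!\vol_g\le C\int\omega\big(|\nabla Sv|^2+\|Sv\|_\infty^2|\nabla h|^2\big)dx<\infty .
\]

\medskip\noindent\emph{Proof of (iv).}
Let $\psi$ be the given supersolution, scaled so that $\psi\le1/2$. By (G3), every $G1_{T_j}$ and every $G\sigma_k$ tends to zero at infinity. The series in \eqref{eq:GP} and \eqref{eq:sigma} converge uniformly, so $G|Q|\to0$ at infinity. The function $u=\psi+G|Q|$ satisfies $0<u\le1$ and, weakly,
\[
(L+Q)u\le-|Q|+|Q|u\le0 .
\]
By the weak form of \eqref{eq:doob}, $u/h$ is a positive $g$-superharmonic function that tends to zero at infinity. So $g$ is nonparabolic. By the maximum principle, its minimal Green function is at most a multiple of $u/h$ outside a neighbourhood of the pole. \qed

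\section{Weights with many harmonic functions}\label{sec:weights}

Let $\xi=z/r$. For $i\ge1$ let $I_i=(2^{-i-1},2^{-i})$, and let $J_i\subset I_i$ be a compact interval with nonempty interior. Choose a smooth function $\beta\ge0$ on $[-1,1]$ which vanishes outside $\bigcup_iJ_i$ and does not vanish identically on any $J_i$. A sum of bump functions with rapidly decreasing coefficients will do. We consider two cases:
\[
\begin{array}{lll}
\text{(A)}&\Lambda(t)=(\log t)^{1/4},&\mu(r)=(\log r)^{1/4}\ \text{ for }r\ge20,\\[2pt]
\text{(B)}&\Lambda(t)=t^{1/8},&\mu(r)=r^{1/8}\ \text{ for }r\ge20.
\end{array}
\]
In both, $\Lambda$ is a gauge. We extend $\mu$ to a smooth nonnegative function vanishing for $r\le10$, and set
\begin{equation}\label{eq:omega}
\lambda=\mu^{16},\qquad b=\beta^{16},\qquad\omega=\frac1{1+\lambda(r)\,b(\xi)} .
\end{equation}

\begin{lemma}\label{lem:adm}
In both cases $\omega$ is an admissible weight with gauge $\Lambda$.
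\end{lemma}

\begin{proof}
If $\omega(x)\ne1$, then $r>10$ and $0<\xi<1/2$. Hence $\rho>\frac{\sqrt3}2r>2+|z|$, that is, $x\notin\Gamma$. Next, $\log\omega=-\Theta(\mu\beta)$, where $\Theta(y)=\log(1+y^{16})$ has bounded first and second derivatives. Since $|\nabla^k(\mu\beta)|\le C\Lambda t^{-k}$ for $k=1,2$, the chain rule gives \eqref{eq:adm}.
\end{proof}

Our harmonic functions are modelled at infinity on
\[
\Phi_i(\xi)=\int_{-1}^\xi\frac{1_{J_i}(\tau)\,b(\tau)}{1-\tau^2}\,d\tau .
\]
Each $\Phi_i$ is smooth and is constant on either side of $J_i$, with two different values. Let $E=\bigcup_i(I_i\setminus J_i)$, an open set on which $b=0$. Comparing values on the two components of $I_i\setminus J_i$, we see that
\begin{equation}\label{eq:indep}
1,\Phi_1,\Phi_2,\dots\ \text{ are linearly independent on }E .
\end{equation}
Finally, fix a smooth function $\zeta(r)$ that vanishes for $r\le20$ and equals $1$ for $r\ge30$.

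\subsection{Proof of Theorem \ref{thm:A}}

We take case (A) and write $s=\log r$. For $r\ge20$ we have $\lambda=s^4$ and, for invariant $u$,
\begin{equation}\label{eq:polar}
r^2Lu=u_{ss}+(1+a_s)u_s+\omega^{-1}\partial_\xi\big((1-\xi^2)\,\omega\,u_\xi\big),
\qquad|a_s|=\frac{\lambda_sb}{1+\lambda b}\le\frac4s .
\end{equation}

\medskip\noindent\textbf{Step 1: a supersolution.}
Let $K$ be the closed ball $\{r\le e^{12}\}$. Set $\psi=1/12$ on $K$ and $\psi=1/s$ outside $K$. For $s\ge12$, \eqref{eq:polar} gives
\[
r^2L\psi\le-s^{-2}+6s^{-3}\le-\tfrac12s^{-2}.
\]
The radial derivative of $\psi$ jumps downwards across $\partial K$. Hence, weakly on $\R^3$,
\[
-L\psi\ge f_0:=\tfrac12\,r^{-2}s^{-2}\,1_{\R^3\setminus K}.
\]
By (G1), (G2) and (G3),
\begin{equation}\label{eq:barrier}
G(f_0+1_K)\le C\psi .
\end{equation}

\medskip\noindent\textbf{Step 2: approximate solutions.}
Choose $\kappa_i\in C_c^\infty(I_i)$ equal to $1$ near $J_i$. For $r\ge20$ define
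\[
v_i=\Phi_i(\xi)+\frac1\lambda\int_{-1}^\xi\frac{\kappa_i(\tau)}{1-\tau^2}\,d\tau .
\]
This function is bounded. It is smooth, because it does not depend on $\xi$ near $\xi=\pm1$. Since $\kappa_ib=1_{J_i}b$,
\[
(1-\xi^2)\,\omega\,\partial_\xi v_i=\frac{\kappa_i\,(b+\lambda^{-1})}{1+\lambda b}=\frac{\kappa_i}{\lambda}.
\]
On the support of $\kappa_i'$ we have $\omega=1$, so the angular term in \eqref{eq:polar} equals $\kappa_i'/\lambda=O(s^{-4})$. The $s$-derivatives of $v_i$ are $O(s^{-5})$. Therefore
\[
|L(\zeta v_i)|\le C_i\,(f_0+1_K)\qquad\text{on }\R^3 .
\]

\medskip\noindent\textbf{Step 3: conclusion.}
By \eqref{eq:barrier}, the function $u_i=\zeta v_i+G\big(L(\zeta v_i)\big)$ is a bounded invariant solution of $Lu_i=0$, and
\[
|u_i-\Phi_i(\xi)|\le\frac{C_i}{\log r}\qquad\text{for large }r .
\]
By \eqref{eq:indep}, the functions $u_i$ are linearly independent.

Let $g$ be either of the metrics of Theorem \ref{thm:C}. By (ii), the functions $\mathcal Iu_i$ are linearly independent, bounded and $g$-harmonic. Since $c(\log t)^{-4}\le\omega\le1$ and $\Lambda^2=\sqrt{\log t}$, part (i) gives \eqref{eq:A}. Part (iv), applied with $\psi$, gives the assertion on the Green function. \qed

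\subsection{Proof of Theorem \ref{thm:B}}

We take case (B), so that $\lambda=r^2$ for $r\ge20$, and we set $v_i=\zeta\,\Phi_i(\xi)$. Since $|\Phi_i'|\le Cb$, for $r\ge30$ we have
\[
\omega|\nabla v_i|^2\le\frac{Cb^2}{(1+\lambda b)\,r^2}\le\frac{C}{r^4}.
\]
Hence $\mathcal E_i=\int\omega|\nabla v_i|^2dx$ is finite.

Let $u_{i,R}$ solve $Lu_{i,R}=0$ in $B_R$ with boundary values $v_i$, and put $w_{i,R}=u_{i,R}-v_i$, extended by zero. The function $u_{i,R}$ is invariant by uniqueness, and $|u_{i,R}|\le\sup|v_i|$. Testing its equation with $w_{i,R}$ gives $\int\omega|\nabla w_{i,R}|^2dx\le\mathcal E_i$.

On the cone $\mathcal C=\{\xi\in E\}$ we have $\omega=1$. Applying the Hardy inequality $\int_0^\infty w^2dr\le4\int_0^\infty r^2w_r^2\,dr$ on each ray of $\mathcal C$, we get
\[
\int_{\mathcal C}\frac{w_{i,R}^2}{r^2}\,dx\le4\,\mathcal E_i .
\]
By interior estimates, $u_{i,R}$ converges locally smoothly along a sequence $R\to\infty$. The limit $u_i$ is a bounded invariant solution of $Lu_i=0$, and by Fatou's lemma
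\begin{equation}\label{eq:finite}
\int\omega|\nabla u_i|^2dx<\infty,\qquad\int_{\mathcal C}\frac{(u_i-v_i)^2}{r^2}\,dx<\infty .
\end{equation}

We claim that $1,u_1,u_2,\dots$ are linearly independent. Suppose that a finite combination $c_0+\sum c_iu_i$ vanishes, and let $\Phi=c_0+\sum c_i\Phi_i$. By \eqref{eq:finite},
\[
2\pi\int_{30}^\infty\!\!\int_E\Phi(\xi)^2\,d\xi\,dr=\int_{\mathcal C\cap\{r\ge30\}}\frac{\big(\sum c_i(v_i-u_i)\big)^2}{r^2}\,dx<\infty .
\]
This forces $\Phi=0$ on $E$, and all the coefficients vanish by \eqref{eq:indep}.

Let $g$ be either of the metrics of Theorem \ref{thm:C}. By (i), $|\Rm_g|_g\le Ct^{-1/4}$. Moreover $\sum_j2^j\Lambda_j^{-10}\le\sum_j2^{-j/4}<\infty$. By (ii) and (iii), the functions $1,\mathcal Iu_1,\mathcal Iu_2,\dots$ are linearly independent, bounded, $g$-harmonic and of finite Dirichlet energy. The forms $d\,\mathcal Iu_i$ are then linearly independent, closed, coclosed and square integrable. \qed

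\end{document}
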